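# Higher Teichmüller Theory of Bordered and Orbifold Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a graph description of the $PGL(N,\mathbb R)$ Teichmüller space of a surface with holes and orbifold points, for every $N\ge2$ and arbitrary orders of these points. Each spine provides global coordinates with constant Poisson brackets. Every flip, including that of a pending edge, factors into mutations with exchange polynomials $1+X$ and $1+2\cos(\pi j/p)X+X^2$. We quantize the flips by unitary operators and prove all the relations among them. This yields projective unitary representations of orbifold mapping class groups. Chekhov's bordered surfaces are the case where $N=2$ and all orders equal two.

## 1 Introduction

Chekhov [1] extended the fat-graph description of Teichmüller spaces to bordered surfaces by adding pending edges. He obtained shear coordinates with constant Poisson brackets, a flip of a pending edge, and a quantization. He also proved that the resulting algebras do not depend on how the marked points are distributed among the boundary components. In his theory the group is $PSL(2,\mathbb R)$, and the end of a pending edge is an orbifold point of order two. His conclusion asks for an extension to higher Teichmüller spaces.

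Two parts of such an extension are known. For $PSL(2,\mathbb R)$, orbifold points of any order were treated by Chekhov and Shapiro [2] and by Chekhov and Mazzocco [3]. In higher rank without orbifold points, the classical and quantum theories are due to Fock, Goncharov and Shen [4, 5, 6].

For orbifolds in higher rank, Hitchin components are known to be cells [7]. The closest work is Fraser's [8] on cyclically symmetric loci in Grassmannians, which model a disc with one orbifold point. He parametrized their positive parts and proposed a generalized cluster structure when the order is at least $N$. He also showed that the cyclic shift, which is the local model of a pending flip, need not be an automorphism of that structure.

Here we construct the coordinates, the flips and the equivariant quantization for all $N$, all orders, and all orientable hyperbolic orbifolds with at least one hole.

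In Section 2, we attach a planar network to each spine and obtain global coordinates (Theorem 2.1). The networks are orbifold versions of Goncharov's ideal webs [9]. As in [8], an orbifold point carries Karp's cyclically symmetric point of a Grassmannian [10].

In Section 3, we compute the Poisson brackets (Theorem 3.1) and factor the flips (Theorem 3.5). The main step splits the polynomial attached to an orbifold point into real factors and moves them through the network one at a time. It is inspired by the whirls of Lam and Pylyavskyy [11] and the cluster Baxter operators of Schrader and Shapiro [12].

Section 4 contains the main result, Theorem 4.2, which quantizes the whole construction. Its relations come from the dilogarithm identities of [5, 13] by analytic continuation.

## 2 Graph description

### 2.1 The spaces and their spines

Let $\Sigma=\mathbb H^2/\Delta$, where $\Delta\subset PSL(2,\mathbb R)$ is a Fuchsian group of finite covolume. Suppose that $\Sigma$ has genus $g$, $s\ge1$ cusps (the holes), and $n\ge 0$ orbifold points of orders $p_1,\dots,p_n\ge2$.

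Let $\mathcal T_N(\Sigma)$ be the space of $\Delta$-invariant positive configurations of flags in $\mathbb R^N$, in the sense of [4]. The flags are indexed by the parabolic fixed points of $\Delta$ and are taken modulo $PGL(N,\mathbb R)$. Each such configuration determines a monodromy $\Delta\to PGL(N,\mathbb R)$. For $n=0$ this is the Fock–Goncharov space. For $N=2$ and all $p_i=2$ it is the space of [1].

A *spine* $\Gamma$ is a fat graph with three-valent vertices and $n$ pending edges ending at the orbifold points. It is dual to a system of $6g-6+3s+2n$ arcs. These cut $\Sigma$ into $4g-4+2s+n$ ideal triangles and $n$ monogons. A monogon containing a point of order $p$ lifts to a $p$-gon, which for $p=2$ is a thin strip.

### 2.2 Planar networks

We recall some facts from [14]. A *network* is a planar graph with black and white vertices and positive edge weights, taken modulo gauge transformations. It is determined by its face weights $X_I$.

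A network in a disc with $e$ legs has a *boundary measurement*, which is a point of a Grassmannian $Gr(i,e)$. For a reduced graph of the top cell, this is a bijection from networks to the positive part $Gr_{>0}(i,e)$. Extend the coordinates of $\mathbb R^e$ by $x_{j+e}=(-1)^{i-1}x_j$. Attaching a *bridge* of weight $t$ between adjacent legs adds $t$ times the coordinate at its white end to the coordinate at its black end.

Each edge with ends of different colors contributes $\pm1$ to $\varepsilon_{IJ}=-\varepsilon_{JI}$, where $I,J$ are the faces on its two sides. We fix conventions using bridges that are white on leg $j$ and black on leg $j+1$. Across such a bridge, $\varepsilon_{\rm inner,outer}=1$. The face between two of them has weight $t_{\rm inner}/t_{\rm outer}$.

Two moves preserve the boundary measurement. A *slide* contracts and re-expands an edge whose ends have the same color, and changes no face weight. A *square move* at a face $S$ changes the weights of $S$ and of its four neighbors $I$ by

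$$X'_S=X_S^{-1},\qquad X'_I=X_I\,(1+X_S^{-\varepsilon_{IS}})^{-\varepsilon_{IS}}.\tag{2.1}$$

### 2.3 Level graphs

To the vertices of an $M$-gon assign distinct unit vectors $\omega_1,\dots,\omega_M\in\mathbb R^2$ in cyclic order, and *heights* $h_{j,1}<\dots<h_{j,N}$. The affine functions

$$\ell_{j,a}(x)=h_{j,a}-\omega_j\cdot x$$

form an *arrangement*. Its *level graph* is the set of points where the $N$th and $(N+1)$st smallest values coincide.

The faces are convex. Each is labeled by the set $I$ of the $N$ functions that are smallest on it. The graph has $N$ rays for each side of the polygon, and we regard them as crossing that side. A vertex where $e$ functions are tied at the level and $N-i$ lie strictly below it has *type* $(i,e)$. Vertices of type $(1,3)$ are white, and those of type $(2,3)$ are black.

We use three properties. The first two are the standard correspondence between such graphs, zonotopal tilings and reduced networks [15, 16].

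**(L1)** A small generic perturbation of the tied functions replaces a vertex of type $(i,e)$ by a reduced three-valent graph for $Gr_{>0}(i,e)$. We call this a *resolution*.

**(L2)** Any two resolutions of a vertex, and the graphs of any two generic arrangements, are related by slides and square moves. A square move involves four tied functions $1,2,3,4$, numbered in the cyclic order of their directions. It exchanges the faces $J13$ and $J24$, where $J13$ means $J\cup\{1,3\}$. The neighbors $J12,J34$ have one sign of $\varepsilon$, and $J14,J23$ have the other.

**(L3)** Every subdivision of the polygon by diagonals is the regular subdivision for some heights $H_j$. For small $\eta>0$, the level graph with heights $H_j+\eta h_{j,a}$ is glued from the level graphs of the cells. One sees this by rescaling by $1/\eta$ near the points where the functions $H_j-\omega_j\cdot x$ of one cell agree. For a triangle, the level graph is the honeycomb dual to the $N$-triangulation of [4].

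Now put a flag with an adapted basis at each vertex of the polygon. A label $I$ consists of the first $a_j$ functions of direction $\omega_j$, with $\sum a_j=N$. Let $D_I$ be the absolute value of the determinant formed by the first $a_j$ basis vectors of each flag.

Glue resolved level graphs over all cells of an ideal decomposition of $\mathbb H^2$, and give each compact face the weight

$$X_I=\prod_J D_J^{\varepsilon_{IJ}}.$$

For a triangulation these are the coordinates of [4], up to simultaneous inversion. They identify positive configurations with arbitrary positive face weights. Under a square move, the three-term Plücker relation gives (2.1). By (L2) and (L3), the same identification therefore holds for every choice of resolved level graphs.

### 2.4 Orbifold points

For a point of order $p$, write

$$N=mp+r,\qquad 0\le r<p.$$

An arrangement with $M=kp$ is *symmetric* if it is invariant under rotation by $2\pi/p$. Its functions then form orbits of size $p$, which we order by height. It lies on a *wall* if the $(m+1)$st orbit has the same height as another orbit.

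Off the walls, let $K$ be the union of the first $m$ orbits, and let $K^+$ be the union of the first $m+1$. If $r>0$, the origin is a vertex of type $(r,p)$. It is surrounded by $p$ *central faces*, whose labels consist of $K$ and $r$ consecutive functions of $K^+\setminus K$. If $r=0$, the origin lies inside a single central face, labeled $K$. Resolving all vertices other than the origin, compatibly with the rotation, gives a *symmetric graph*.

Karp [10, Theorem 1.1] proved that the cyclic shift has a unique fixed point $V_{r,p}$ in $Gr_{>0}(r,p)$. It is spanned by the sequences $(\zeta^j)_j$, where $\zeta$ runs over the $r$ roots of $\zeta^p=(-1)^{r-1}$ closest to $1$.

Fix a symmetric graph with $k=1$ for each $p$. Given a spine, place the quotients of these graphs in its monogons and honeycombs in its triangles. Let $\alpha$ run over the faces of the resulting graph on $\Sigma$ that contain no hole.

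**Theorem 2.1.** *Put $V_{r,p}$ at each orbifold point with $r>0$. Then the logarithms $Z_\alpha=\log X_\alpha$ of the face weights are global coordinates $\mathcal T_N(\Sigma)\cong\mathbb R^d$, where*

$$d=(N^2-1)(2g-2+s)+\sum_{i=1}^n\Big(N^2-\frac{N^2+r_i(p_i-r_i)}{p_i}\Big),\qquad r_i=N\bmod p_i .$$

*Proof.* Lift the graph to $\mathbb H^2$ and resolve the central vertices as well. A positive configuration is then given by the weights outside the centers and one point of $Gr_{>0}(r,p)$ at each center, all modulo gauge. Changing the resolution of a center does not change these data.

For an invariant configuration, the orbit of each central point under positive rescalings of the coordinates is preserved by the cyclic shift. In logarithmic terms this orbit is an affine space over $\mathbb R^p/\mathbb R$. A finite group acting affinely has a fixed point, so the orbit contains $V_{r,p}$.

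Gauge the central point to $V_{r,p}$. Only a common rescaling of its $p$ edges remains, as at an ordinary vertex. Invariant configurations thus correspond bijectively to invariant face weights on the graph with unresolved centers. These are arbitrary positive weights $X_\alpha$ on the quotient. When $r=0$, the central face upstairs has weight $X_\alpha^p$.

It remains to count faces. Apart from its corners, a resolved $p$-gon has $(p-2)\binom{N-1}2+(2p-3)(N-1)$ faces. The number of faces in the monogon is obtained by subtracting $(r-1)(p-r-1)$ and dividing by $p$. For $r>0$ the subtracted term counts the faces created by resolving the center. For $r=0$ it accounts for the invariant face. Summing over the cells and subtracting $N-1$ for each arc gives $d$. ∎

## 3 Poisson algebra and classical flips

### 3.1 Poisson structure

Let $\Delta'\subset\Delta$ be a torsion-free normal subgroup of finite index, and put $Q=\Delta/\Delta'$. Then $\mathcal T_N(\Sigma)$ is the fixed set of $Q$ in $\mathcal T_N(\mathbb H^2/\Delta')$. The latter space has the $Q$-invariant Fock–Goncharov bracket $\{\log X_I,\log X_J\}=\varepsilon_{IJ}$.

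At a fixed point, the differential of an invariant function is determined by its restriction to the fixed set. Brackets of invariant functions therefore induce a bracket on $\mathcal T_N(\Sigma)$. We normalize it by the factor $|Q|$.

**Theorem 3.1.** *For every spine, $\{Z_\alpha,Z_\beta\}=\varepsilon_{\alpha\beta}$, where $\varepsilon$ is read from the graph on $\Sigma$. The kernel of $\varepsilon$ has dimension $s(N-1)$ and corresponds to the logarithms of the eigenvalue ratios of the monodromies around the holes.*

*Proof.* Let $Y_\alpha$ be the sum of $\log X_I$ over all faces of the finite cover lying over $\alpha$. Faces created by resolving a center are counted as lying over the central face. Moves inside the centers do not change $Y_\alpha$, so it is $Q$-invariant. It restricts to $|Q|Z_\alpha$.

Edges inside a center or ending at it have the same $\alpha$ on both sides. Every other edge has $|Q|$ lifts. Hence $\{Y_\alpha,Y_\beta\}=|Q|\varepsilon_{\alpha\beta}$, which proves the formula.

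On the cover, the logarithms of the ratios of consecutive eigenvalues at the holes are linear in the $\log X_I$ and form a basis of the kernel [4, 6]. The invariant covectors are orthogonal, for the bracket, to their $Q$-invariant complement. The kernel downstairs is therefore the invariant part of the kernel upstairs. ∎

### 3.2 Mutations and seeds

Let $\Lambda$ be the lattice with basis $e_\alpha$ and form $\langle e_\alpha,e_\beta\rangle=\varepsilon_{\alpha\beta}$. For $w\in\Lambda$, let $X_w=e^{Z_w}$ be the corresponding monomial.

A *marked vector* is a pair $(v,P)$, where $v\in\Lambda$ and $P$ is either $1+X$ or $1+2X\cos\theta+X^2$ with $0<\theta<\pi$. The *mutation* along it is the Poisson map

$$X'_w=X_w\,P(X_v)^{-\langle w,v\rangle}.\tag{3.1}$$

A *chain* is a composition of mutations and lattice isometries. If a change of our coordinates consists of mutations followed by a lattice isomorphism, that isomorphism is automatically an isometry, by Theorem 3.1.

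A *seed* is a finite list of marked vectors, with repetitions allowed. Mutation along a member $(v,P)$ replaces that $v$ by $-v$ and replaces every other vector $u$ in the list by

$$u+\deg P\cdot\max(\langle u,v\rangle,0)\,v.\tag{3.2}$$

A chain *carries* one seed to another if each of its mutations is along a member of the current seed and the final seed is the second one. The inverse of such a chain is again of this kind. Indeed, (3.1) is undone by mutation along $(-v,P)$ and a transvection.

A *region* is a polygon in $\Sigma$ that is obtained by erasing arcs and contains at most one orbifold point. Equip it with any symmetric graph, keeping the graph outside it fixed. If it has no orbifold point, this means any resolved level graph. Theorems 2.1 and 3.1 apply to the resulting coordinates with the same proofs.

For $0\le R\le p$, put

$$P_R(X)=\prod_{j=1}^R\big(1+e^{i\pi(R+1-2j)/p}X\big).$$

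The *extended seed* of the region has the following members, where the sums run over faces modulo rotation:

- $(e_\alpha,1+X)$ for every noncentral face $\alpha$;
- $(v^-,P)$ for every real irreducible factor $P$ of $P_r$, where $v^-=\sum_{I\subset K^+}e_I$;
- $(v^+,P)$ for every real irreducible factor $P$ of $P_{p-r}$, where $v^+=\sum_{I\supset K}e_I$.

Without an orbifold point, only the first kind occurs.

Call a face *inner* if it does not reach the sides of the region. In the extended seed the other faces are treated as distinct symbols, and only their pairings with inner faces are used. The *seed of the region* consists of the members supported on inner faces.

**Proposition 3.2.** *The change of coordinates between any two symmetric graphs of a region is a chain that carries the first seed to the second.*

*Proof.* The angles and heights of symmetric arrangements form a convex set. Join the two arrangements by a generic path. It crosses finitely many walls. At each crossing exactly two orbits have equal heights, and their directions do not differ by multiples of $\pi/p$.

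Near any point of the path, the level graph changes only by partial resolution of its vertices. Off the walls it does not change at the origin. By compactness, the two graphs are related by finitely many steps of two kinds:

- a change of resolution at an orbit of vertices other than the origin;
- a wall crossing, with the resolutions away from the origin held fixed.

Lemmas 3.3 and 3.4 show that each step is a chain that carries extended seed to extended seed. These chains mutate only along inner vectors and change each member only by inner vectors. They therefore also match the members supported on inner faces. ∎

### 3.3 Moves away from the orbifold point

**Lemma 3.3.** *A change of resolution at an orbit of vertices $x\ne0$ is a chain that carries extended seed to extended seed. The same holds at every vertex of a region without an orbifold point.*

*Proof.* Slides change nothing, so consider a square move at $S$ and its rotated copies. Identify the lattices by $e'_S=-e_S$ and $e'_\alpha=e_\alpha+n_\alpha e_S$. Here $n_\alpha$ counts the neighbors $I$ of $S$ that lie over $\alpha$ and have $\varepsilon_{IS}=1$. Then (2.1) is the mutation along $(e_S,1+X)$.

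Regard a vector as a rotation-invariant function $c$ on faces. Rule (3.2) says that $c$ keeps its values on the unchanged faces and that

$$c(J13)+c(J24)=\min\{c(J12)+c(J34),\ c(J14)+c(J23)\}.\tag{3.3}$$

We must check (3.3) for each member other than $e_S$. Without an orbifold point this is immediate.

For $v^+$, inspection shows that (3.3) can fail only if $K\cap\{1,2,3,4\}$ is $\{1,3\}$ or $\{2,4\}$. The same holds for $v^-$ and $K^+$. Among the functions tied at $x$, those of lower height make larger angles with $x$, and at most two have any given height. Thus the tied functions in $K$ are cyclically consecutive, and so are those in $K^+$. Failure is impossible.

For $e_\alpha$, (3.3) can fail only if two neighbors of opposite signs both lie over $\alpha$. Say that $J23$ is a nontrivial rotation of $I=J12$. We show that $I$ is central.

Counting functions in each orbit shows that $1$ and $3$ belong to one orbit $O$. Every other orbit meets $I$ in a cyclically consecutive set that is invariant under this rotation. So it lies entirely inside $I$ or entirely outside it.

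The directions of $1$ and $3$ are symmetric about $x$ and cut the circle into two arcs of length at least $2\pi/p$. Every other orbit has a direction in each closed arc. It has one in each open arc unless its directions are those of $O$, and in that case its height is different.

Hence any other orbit that is no higher than $O$ has a function strictly below the level, and lies in $I$. Any other orbit that is no lower than $O$ has a function strictly above the level, and misses $I$. So $I$ consists of all orbits below $O$ and a proper nonempty consecutive part of $O$. This is a central label. ∎

The proof also applies at the vertices $x\ne0$ of an arrangement on a wall, with $K$ and $K^+$ taken from either side.

### 3.4 Moves at the orbifold point

**Lemma 3.4.** *A wall crossing is a chain that carries extended seed to extended seed.*

*Proof.* If orbits $m+1$ and $m+2$ cross, the origin has type $(r,2p)$ on the wall, and we put $R=r$. If orbits $m$ and $m+1$ cross, it has type $(p+r,2p)$, and we put $R=p-r$. For $R=0$ nothing changes, so assume $R\ge1$.

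On each side of the wall, this vertex opens into a small graph, the *core*. The substitution $\ell(x)\mapsto-\ell(-x)$ exchanges the two cases, replacing labels by their complements and reversing colors. We use this to describe the combinatorics in the first case only.

**Step 1. The shape of the core.** Let $U$ be the lower of the two orbits and $W$ the higher. Let $u_1\le\dots\le u_p$ be the angles between $x$ and the directions of $U$, and define $w_j$ similarly. As $x$ turns, $u_j$ and $w_j$ sweep the interval $[(j-1)\pi/p,\,j\pi/p]$ back and forth with period $2\pi/p$. Their extrema alternate.

The core faces with $b$ functions from $W$ and $a=R-b$ from $U$ are separated from those with $b+1$ functions from $W$ by the curve

$$|x|(\cos w_{b+1}-\cos u_a)=h_W-h_U .$$

For $a\ge b+2$ this curve encircles the origin. Modulo rotation it has four vertices, each with a radial leg:

| position | color | leg |
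|---|---|---|
| $u_a$ maximal | white | inward |
| $w_{b+1}$ maximal | white | outward |
| $u_a$ minimal | black | outward |
| $w_{b+1}$ minimal | black | inward |

The last vertex is absent when $b=0$, and the first is absent when $a=p$. The two white vertices are adjacent, and so are the two black ones. Up to slides, the curve is thus a pair of bridges between two radial wires, one bridge in each of the two strips between the wires.

If $R$ is odd, there is a last curve with $a=b+1$. It is defined where $w_a<u_a$ and has only the vertices with inward legs, so it is a single bridge. In all cases the quotient of the core consists of two wires and $R$ bridges.

Next to the wall we have $v^-=e_F$, where $F$ is the central face. This is clear for the faces created in the core, since their labels contain $K$. Any other noncentral label in $K^+$ would contain at least two functions of $U$. On the wall, some function of $W$ between them would then lie strictly below the level, which is a contradiction. The vector $v^+$ has coefficient $1$ on all core faces. In the second case the roles of $v^-$ and $v^+$ are reversed. So in both cases $e_F$ is marked by the factors of $P_R$, and the other vector is constant on the core.

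**Step 2. The boundary measurement.** Write a boundary vector of the core as a pair of sequences, one for each wire, and let $z$ be the shift. Put $\mathcal O=\mathbb R[z^{\pm1}]$ and $\chi(z)=P_R(-z)$.

Before the bridges are attached, in the first case one wire carries $V_{r,p}$ and the other carries zero. In the second case one wire is unconstrained and the other carries $V_{r,p}$ with alternating signs. By Karp's description, in both cases the subspace is the image of a fixed polynomial multiple of $\mathcal O\oplus\chi\mathcal O$ or of $\chi\mathcal O\oplus\mathcal O$.

The bridges act by

$$A(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad
A^*(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad
B(t)=\begin{pmatrix}1&tz\\0&1\end{pmatrix},\quad
B^*(t)=\begin{pmatrix}1&0\\t/z&1\end{pmatrix}.$$

Here $A,A^*$ lie in one strip and $B,B^*$ in the other. Constant diagonal matrices preserve the initial modules and can be gauged away.

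After resolving their centers, the two cores are resolutions of the same vertex. By (L1) and (L2), the resulting module determines the bridge weights, and the change of coordinates is the unique map that preserves this module and the exterior weights.

We first remove the starred bridges. Move the innermost one toward the center. It commutes with unstarred bridges in the other strip and passes those in its own strip by square moves. At the center, use

$$A^*(t)(\chi\mathcal O\oplus\mathcal O)=A(1/t)(\mathcal O\oplus\chi\mathcal O)$$

or its analogue for $B$. This changes neither the graph nor its face weights.

These square moves satisfy (3.3). The only possible failure is that $F$ occurs as a neighbor with both signs, which requires the two innermost bridges to lie in the same strip. The last identity would then merge their two weights into one, contradicting injectivity. For the same reason, the final word alternates and its first letter acts nontrivially. Each core thus becomes one of

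$$\mathcal W_A=\cdots A(t_3)B(t_2)A(t_1)(\mathcal O\oplus\chi\mathcal O),\qquad
\mathcal W_B=\cdots B(t_3)A(t_2)B(t_1)(\chi\mathcal O\oplus\mathcal O),$$

with $R$ letters. It remains to connect $\mathcal W_A$ with $\mathcal W_B$.

**Step 3. Three matrix identities.** For a factor $\chi_\theta=1-2z\cos\theta+z^2$ of $\chi=\chi_\theta\chi'$, put

$$T_A(a,c)=\begin{pmatrix}1+az&\bar cz\\c&1+z/a\end{pmatrix},\qquad
T_B(a,c)=\begin{pmatrix}1+z/a&cz\\\bar c&1+az\end{pmatrix},\qquad
\bar c=\frac{a+a^{-1}+2\cos\theta}{c}.$$

Both matrices have determinant $\chi_\theta$. We have

$$B(t_2)A(t_1)(\mathcal O\oplus\chi\mathcal O)=T_A(t_1t_2,t_1)(\mathcal O\oplus\chi'\mathcal O),\tag{3.4}$$

$$T_A(a,c)=T_B(a^{-1},\bar c),\tag{3.5}$$

$$B(t)\,T_A(a,c)=T_A(a+tc,\,c)\,B\Big(\frac t{a(a+tc)}\Big).\tag{3.6}$$

In (3.4), the matrices $B(t_2)A(t_1)$ and $T_A(t_1t_2,t_1)$ have the same first column. Their quotient is therefore upper triangular with diagonal $(1,\chi_\theta)$, which proves the identity. The other two follow by multiplication. Conjugation by $\left(\begin{smallmatrix}0&z\\1&0\end{smallmatrix}\right)$ gives the versions with $A$ and $B$ exchanged.

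**Step 4. The seeds.** We now write monomials additively, so a parameter also denotes its exponent vector. The bounded faces of $\mathcal W_A$ or $\mathcal W_B$ are $t_j-t_{j+2}$ and, for $R\ge2$, $e_F=-t_1-t_2$. Their pairings with all faces are given by $\langle t_j,t_k\rangle=(-1)^{k-j}$ for $j<k$.

For words containing blocks $T$, assign charges as follows. The parameter of $A$ and the parameter $c$ of $T_A$ have charge $1$. The corresponding parameters of $B$ and $T_B$ have charge $-1$, and $a$ has charge $0$. A parameter pairs with one in a factor farther out by the product of their charges. Within a block, $\langle c,a\rangle=-1$. Vectors of charge zero pair trivially with everything exterior to the core.

Make a list of *entries* for each strip, from the center outward. A letter contributes its parameter to its own strip. A block contributes $c$ to its own strip and the two entries $-a-c,\ a-c$ to the other. Each list ends with an entry representing the exterior weights. Attach to the word the following seed:

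- each entry minus the next one, marked by $1+X$, except that the difference $-2a$ inside a block is replaced by $(-a,\ 1+2X\cos\theta+X^2)$;
- minus the sum of the two first entries, once for each factor of $P_R$ not yet put into a block, and marked by that factor;
- the members that involve no core parameter, which never change.

For $\mathcal W_A$ and $\mathcal W_B$ this is the extended seed, by Step 1.

Identity (3.5) is the trinomial mutation along $-a$, followed by the substitution $a'=-a$, $c'=a-c$. By (3.2), the terms through which the block enters the neighboring vectors change as follows:

$$-c\mapsto a'+c',\qquad c\mapsto c-2a=a'-c',\qquad a+c\mapsto c-a=-c',\qquad a-c\mapsto c'.$$

This is the seed of the new word, provided the block is not innermost or no factor remains at the center.

Identity (3.6) is the mutation along $(v,1+X)$ with $v=a-c-t$, followed by $a'=t+c$, $c'=c$, $t'=-a-c$. Here $\langle c,v\rangle=0$ and $\langle a,v\rangle=\langle t,v\rangle=-1$. Hence

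$$\pm c\mapsto\pm c',\quad a+c\mapsto-t',\quad t\mapsto a'-c',\quad -a\mapsto-a+v=-a',\quad v\mapsto-v=t'+a'+c'.$$

This is again the seed of the new word, also when the block is innermost. Both substitutions preserve the charges and the stated pairings.

Identity (3.4) is the substitution $a=t_1+t_2$, $c=t_1$, under which $e_F=-a$. Follow it immediately by (3.5). One copy of $e_F$ is mutated and becomes $-a'$. The remaining copies become $a'$, which is minus the sum of the first entries $c'$ and $-a'-c'$. So these two steps together also produce the seed attached to the new word.

**Step 5. Induction on $R$.** We prove that $\mathcal W_A$ and $\mathcal W_B$ are connected whenever $\chi$ is a product of factors $\chi_\theta$ and at most one factor $1-z$.

For $R=1$ we have

$$A(t)\big(\mathcal O\oplus(1-z)\mathcal O\big)=B(1/t)\big((1-z)\mathcal O\oplus\mathcal O\big).$$

This exchanges the roles of two members of the seed, both marked by $1+X$. For $R=2$, apply (3.4), then (3.5), and then the $B$-version of (3.4) backward.

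For $R\ge3$, create a block by (3.4). Move it past all the remaining letters by alternating (3.5) and (3.6). Do this for both $\mathcal W_A$ and $\mathcal W_B$, using the same factor $\chi_\theta$. Each result is an outermost block applied to an alternating word for $\chi'$. The two inner words are connected by induction, and the two blocks are connected by (3.5). ∎

### 3.5 Flip morphisms

**Theorem 3.5.** *Every flip of an inner or pending edge acts on the coordinates by a chain. Its exchange polynomials are $1+X$ and, for a pending edge of order $p$, the trinomials $1+2\cos(\pi j/p)X+X^2$ with $0<j<p$. Flips preserve the Poisson bracket and all conjugation-invariant functions of the monodromy. In particular, the Poisson algebra generated by the geodesic functions does not depend on the distribution of pending edges among the boundary components.*

*Proof.* A flip takes place in a quadrilateral or in a bigon containing one orbifold point. By (L3), the graphs before and after it are symmetric graphs of this region, since the heights $H_j$ can be made symmetric by averaging. Proposition 3.2 gives the chain. The bracket and the monodromy were defined without a spine, so they are preserved. Finally, any two spines are connected by flips [17]. ∎

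**Example.** For $N=2$, the wall crossing has $R=2$ and consists of one mutation, with polynomial $1+2\cos(\pi/p)X+X^2$. This is the flip of [2]. For $p=2$ the polynomial is $1+e^{2Z}$, as in [1].

## 4 Quantum Teichmüller spaces

### 4.1 Canonical quantization

Fix $\hbar>0$. For a spine $\Gamma$, take self-adjoint operators $Z_w$, linear in $w\in\Lambda\otimes\mathbb R$, that satisfy the Weyl form of the relations

$$[Z_w,Z_{w'}]=2\pi i\hbar\langle w,w'\rangle .$$

Let $\mathcal T_N^\hbar(\Gamma)$ be the von Neumann algebra generated by the $e^{iZ_w}$ in the regular representation.

Faddeev's quantum dilogarithm is

$$\Phi(z)=\exp\Big(-\frac14\int_{\mathbb R+i0}\frac{e^{-i\xi z}}{\sinh(\pi\xi)\sinh(\pi\hbar\xi)}\frac{d\xi}{\xi}\Big).$$

We use the following standard properties [5]. In the strip $|\operatorname{Im}z|<\pi$ it is holomorphic and nonzero, and it tends to $1$ uniformly as $\operatorname{Re}z\to-\infty$. It satisfies

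$$\overline{\Phi(z)}=\Phi(\bar z)^{-1},\qquad \Phi(z)\Phi(-z)=\mathrm{const}\cdot e^{z^2/4\pi i\hbar}.\tag{4.1}$$

The function $\phi^\hbar=2\pi i\hbar\,(\log\Phi)'$ tends to $\log(1+e^z)$ as $\hbar\to0$.

### 4.2 Quantum mutations

Put $\Phi_P(x)=\Phi(x)$ for $P=1+X$. For a trinomial $P$, put

$$\Phi_P(x)=\Phi(x+i\theta)\Phi(x-i\theta).$$

Such products are quantum dilogarithms of higher degree [18]. By (4.1), $|\Phi_P|=1$ on the real line.

The *quantum mutation* along $(v,P)$ is conjugation by the unitary operator $\Phi_P(Z_v)$. For a trinomial it reads

$$Z_w\mapsto Z_w-\langle w,v\rangle\big(\phi^\hbar(Z_v+i\theta)+\phi^\hbar(Z_v-i\theta)\big).$$

Its classical limit is (3.1). In this way every chain defines a $*$-isomorphism.

**Lemma 4.1.** *Let a seed consist of nonzero vectors with nonnegative coefficients in the basis $e_\alpha$. If a chain carries this seed to itself and is the identity classically, then its quantization is the identity.*

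*Proof.* Replace each trinomial member by two copies of its vector. This gives vectors $u_1,\dots,u_l$ and a map $\iota:\mathbb Z^l\to\Lambda$ sending the standard basis to them. By (3.2), a trinomial mutation acts on the list as two commuting ordinary mutations, one at each copy. The chain thus defines an ordinary mutation sequence for the matrix $(\langle u_i,u_j\rangle)$.

We use three known facts about such sequences.

1. Every $c$-vector is nonnegative or nonpositive [13, Section 2]. The inverse of a $C$-matrix is again a $C$-matrix [19].
2. If the final $C$-matrix is a permutation matrix, the sequence is a period [13, Section 2].
3. For a period, let $c_t$ be the $c$-vector mutated at step $t$, and let $\sigma_t$ be its sign. Then
$$\prod_t\Phi(\sigma_t\hat Z_{c_t})^{\sigma_t}=1\tag{4.2}$$
for a Weyl system with $[\hat Z_i,\hat Z_j]=2\pi i\hbar\langle u_i,u_j\rangle$ [13, Section 4].

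The representation used in [13] is a direct integral over all central characters. By strong continuity in the character, (4.2) holds for each of them, and hence for every Weyl system.

At each step with $\sigma_t=-1$, use (4.1) to write the quantum mutation as conjugation by $\Phi_P(-Z_v)^{-1}$ composed with the transvection $w\mapsto w-\deg P\,\langle w,v\rangle v$. Move all linear maps to one side. With these transvections, (3.2) becomes the recursion for $c$-vectors. So the accumulated linear map sends the current seed vectors to the images under $\iota$ of the current $c$-vectors. The quantum chain takes the form $\operatorname{Ad}U\circ L$, where $L$ is linear and

$$U=\prod_t\Phi_{P_t}\big(Z_{\sigma_t\iota(c_t)}\big)^{\sigma_t}.$$

In this product each pair of mutations is counted once.

The classical chain has the same decomposition. All the vectors $\sigma_t\iota(c_t)$ are nonnegative and nonzero, so its nonlinear factors tend to the identity as all $Z_\alpha\to-\infty$. Since the classical chain is the identity, $L=1$.

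The final $c$-vectors therefore map to the seed vectors, so they are nonnegative. The columns of the inverse $C$-matrix are sign-coherent, so they must be nonnegative too. An integer matrix that is nonnegative together with its integer inverse is a permutation matrix. Hence (4.2) applies.

Take $\hat Z_i=Z_{u_i}$ for unpaired members, and $\hat Z_i=Z_{u_i}\pm\lambda$ on each pair, with an independent real $\lambda$ for each pair. The mutation sequence respects the symmetry that exchanges the two members of a pair. The $c$-vectors of all other members are fixed by this symmetry. The two $c$-vectors of the pair are exchanged, and their difference changes only in sign along the sequence. Thus (4.2) says that $U=1$ when each $\Phi(x+i\theta)\Phi(x-i\theta)$ is replaced by $\Phi(x+\lambda)\Phi(x-\lambda)$.

This last function tends to $1$ as $x\to-\infty$. By (4.1), it is asymptotic to a constant multiple of $e^{(x^2+\lambda^2)/2\pi i\hbar}$ as $x\to+\infty$. So it and its inverse are bounded for real $x$, locally uniformly in the strip $|\operatorname{Im}\lambda|<\pi$. The product is therefore a holomorphic family of bounded operators. It equals $1$ for real $\lambda$, and hence also at $\lambda=i\theta$. ∎

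### 4.3 Quantum flips and the mapping class group

The mapping class group of $\Sigma$ consists of the isotopy classes of orientation-preserving homeomorphisms that permute the orbifold points and preserve their orders.

**Theorem 4.2.** *For every $N\ge2$, every $\Sigma$ as in Section 2.1, and every $\hbar>0$, there are $*$-isomorphisms $W_{\Gamma\Gamma'}:\mathcal T_N^\hbar(\Gamma')\to\mathcal T_N^\hbar(\Gamma)$, defined for all pairs of spines, with the following properties.*

1. *Each is a quantum chain whose classical limit is the change of coordinates on $\mathcal T_N(\Sigma)$.*
2. *They satisfy $W_{\Gamma\Gamma'}W_{\Gamma'\Gamma''}=W_{\Gamma\Gamma''}$. Thus the quantum algebra does not depend on the spine, and in particular not on the distribution of pending edges among the boundary components.*
3. *The mapping class group acts on this algebra by $*$-automorphisms. For all real values of the $s(N-1)$ Casimirs, the action of the subgroup fixing each hole is implemented by a projective unitary representation on $L^2\big(\mathbb R^{(d-s(N-1))/2}\big)$.*

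*Proof.* For two symmetric graphs of a region, quantize a chain given by Proposition 3.2. By Lemma 4.1, the result does not depend on the chain, and these isomorphisms compose transitively within the region. This defines the quantum flips and shows that a flip followed by its reverse is the identity.

Consider the arc systems that cut $\Sigma$ into polygons with at most one orbifold point each. They index a cell decomposition of a contractible manifold, namely the Teichmüller space of the underlying marked surface times an open simplex [17]. Hence spines are connected by flips, and all further relations come from cells of codimension two. There are three kinds:

- the commutation of flips in two different regions;
- the five flips in a pentagon;
- the six flips in a triangle containing an orbifold point.

Inner faces of different regions pair trivially, and a chain for one region does not alter the inner vectors of the other. Commutation therefore follows from Lemma 4.1, applied to the union of the two seeds.

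Let $\Pi$ be a region of the second or third kind, and let $\Pi'\subset\Pi$ be the region of one of its flips. Choose generic symmetric directions, and symmetric heights $H_j$ that subdivide $\Pi$ into $\Pi'$ and a triangle. Consider the arrangements $H_j+\eta h_{j,a}$, where $h$ follows a generic symmetric path from the graph before the flip to the graph after it.

By (L3), for small $\eta$ only the graph in $\Pi'$ changes. Every step of Proposition 3.2 for $\Pi'$ is then also a step for $\Pi$. So the quantum flip equals the isomorphism defined by the region $\Pi$. Transitivity within $\Pi$ gives the pentagon and hexagon relations. This proves 1 and 2.

The construction is natural under homeomorphisms, so the mapping class group acts. Mutations fix the $Z_w$ with $w\in\ker\varepsilon$, so the action on the Casimirs is the classical one. By Theorem 3.1 it is trivial for mapping classes that fix each hole.

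Fix the values of the Casimirs. The Stone–von Neumann theorem gives a unique irreducible representation, on the stated space. In it every lattice isometry preserving these values is implemented by a unitary operator, unique up to a scalar, and every mutation is implemented by $\Phi_P(Z_v)$. The proof of Lemma 4.1 gives $U=1$ and $L=1$ in this representation as well. Hence all relations hold up to scalars. ∎

## 5 Conclusion

The coordinates, flips and quantization of [1] extend to $PGL(N,\mathbb R)$ and orbifold points of arbitrary orders, with no relation required between $N$ and the orders. Exchange polynomials of degree at most two suffice in every rank.

Two questions are not treated here. Our networks are specific to type $A$, so the proofs do not cover other split groups. We have also not constructed a quantum ordering for the higher geodesic functions, which is known for $N=2$ [3].
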